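\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gnp}{\mathbb{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Rind}{R_{\mathrm{ind}}}
\newcommand{\cut}[1]{\lVert #1 \rVert_{\square}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A short proof of the exponential bound for induced Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The induced Ramsey number $\Rind(H;r)$ is the least order of a graph that, however its edges
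  are coloured with $r$ colours, has a monochromatic induced subgraph isomorphic to $H$.
  Arag\~ao, Campos, Dahia, Filipe and Marciano proved that $\Rind(H;r) \le r^{Crk}$ whenever $H$
  has $k$ vertices, settling a conjecture of Erd\H{o}s. We give a short and elementary proof of
  their theorem, for all $r \ge 2$, in the form
  \[
    \Rind(H;r) \le R(K_{3k};r)^{40} \le r^{120rk}.
  \]
  Apart from the classical bounds on Ramsey numbers, the only result that we quote is the
  bounded differences inequality.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ram30} says that if the edges of a large enough complete graph are coloured
with $r$ colours, then some copy of $K_m$ is monochromatic. Write $R(K_m;r)$ for the number of
vertices required. The classical arguments of Erd\H{o}s~\cite{Erd47} and of Erd\H{o}s and
Szekeres~\cite{ES35} give
\begin{equation}\label{eq:classical}
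  2^{m/2} \le R(K_m;r) \le r^{rm}
\end{equation}
for all $m \ge 3$ and $r \ge 2$.

In the induced version of the problem we may choose the graph that is to be coloured, but the
monochromatic copy must be an induced subgraph of it. Thus $\Rind(H;r)$ denotes the least $N$ such
that some $N$-vertex graph $G$ contains, for each $r$-colouring of $E(G)$, an induced copy of $H$
whose edges all have one colour. The existence of such graphs goes back to Deuber~\cite{Deu75},
Erd\H{o}s, Hajnal and P\'osa~\cite{EHP75} and R\"odl~\cite{Rod73}, and
Erd\H{o}s~\cite{Erd75,Erd84} conjectured that $\Rind(H;2) \le 2^{O(k)}$ for all graphs $H$ with $k$
vertices. Kohayakawa, Pr\"omel and R\"odl~\cite{KPR98} obtained the bound $k^{O(k \log k)}$, which
Conlon, Fox and Sudakov~\cite{CFS12} lowered to $k^{O(k)}$. For more colours, the methods of Fox and
Sudakov~\cite{FS09} and of Balogh and Samotij~\cite{BS20} give $r^{O(rk^2)}$. In 2025 the conjecture
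was proved, together with its multicolour analogue.

\begin{thm}[Arag\~ao, Campos, Dahia, Filipe and Marciano~\cite{ACDFM25}]\label{thm:main}
  There is an absolute constant $C$ such that, for all $r \ge 2$ and all $k$-vertex graphs $H$,
  \[
    \Rind(H;r) \le r^{Crk}.
  \]
\end{thm}

The proof in~\cite{ACDFM25}, which is surveyed in~\cite{Mor26}, extends well-distributed families
of copies one vertex at a time. It relies on new container theorems, built on work of Campos and
Samotij~\cite{CS24}. Nenadov~\cite{Nen26} has since found another proof for two colours, as a case
of a sharp off-diagonal bound that strengthens the results of~\cite{ACFK26,ZKM26}. He constructs the
host graph recursively, alternating a geometric amplification step with a joining step that uses
dependent random choice and the Sauer--Shelah inequality. Yang~\cite{Yan26} outlines a container
approach to the off-diagonal problem, which we do not consider here.

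The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}, by reducing it
directly to Ramsey's theorem for complete graphs. As usual, $\Gnp(N,1/2)$ is a uniformly random
graph with vertex set $[N]$.

\begin{thm}\label{thm:random}
  Let $k, r \ge 2$, let $R = R(K_{3k};r)$ and let $N \ge R^{40}$. With probability at least
  $1 - \exp(-N^2/R^{20})$, the graph $G \sim \Gnp(N,1/2)$ has the following property. For every
  $r$-colouring of $E(G)$ there is a colour $i$ such that every $k$-vertex graph has an induced
  copy in $G$ with all its edges of colour $i$.
\end{thm}

Since the case $k = 1$ is trivial, \eqref{eq:classical} shows that Theorem~\ref{thm:random} implies
Theorem~\ref{thm:main} with $C = 120$, a constant that we have not optimised. It also contains the
stronger conclusion of~\cite{ACDFM25} that almost every graph on $r^{Crk}$ vertices works for all
$H$ at once.

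\subsection{An overview of the proof}

The first step is to colour the \emph{non-edges} of $G$. We show that every colouring
$A_1, \ldots, A_r$ of $G$ is matched by a colouring $B_1, \ldots, B_r$ of its complement, in the
sense that $A_i$ and $B_i$ are within $\delta$ of each other in the cut norm, where $1/\delta$ can be
as large as a fixed power of $N$. The reason is that $G$ and its complement have the same
distribution, and that up to a small error there are very few colourings to consider. We now have a
colouring of $K_N$, so by Ramsey's theorem the density of monochromatic copies of $K_{3k}$ is at
least $R^{-O(k)}$.

The second step is to turn one of these cliques into an induced copy of $H$, by trading edges of
$A_i$ for edges of $B_i$ and vice versa. The usual counting lemma does this with an additive error
of order $k^2 \delta$. That would force us to take $\delta = R^{-\Omega(k)}$, and would give a bound
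exponential in $k^2$. However, the error made in one trade is really at most $\delta$ times the
density of a pattern with two fewer vertices. If $H$ is missing in colour $i$, then this estimate
can be fed back into itself $k$ times, on the way down from $3k$ vertices to $k$. The error becomes
$O(k^2\delta)^k$, and so $\delta = R^{-O(1)}$ is enough.

\subsection{Weak regularity and dense models}

The ingredients are well known. Lemma~\ref{lem:net} and its proof are the cut decomposition of
Frieze and Kannan~\cite{FK99}. Replacing the colour classes of a random graph by models that cover
$K_N$ is the transference strategy of Conlon and Gowers~\cite{CG16}, which descends from the work of
Green and Tao~\cite{GT08}. Changing one pair at a time is the standard proof of the counting lemma,
as in Lov\'asz and Szegedy~\cite{LS06}, and keeping the density of the rest of the pattern in the
error term is familiar from sparse counting lemmas such as those in~\cite{CFZ14}. The averaging
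argument for counting monochromatic cliques is due to Erd\H{o}s~\cite{Erd62}. Conlon, Dellamonica,
La Fleur, R\"odl and Schacht~\cite{CDLRS17} also reduced the induced problem in $\Gnp(N,1/2)$ to
counting monochromatic cliques, using containers; see also~\cite{BS20}. What appears to be new is
the combination of a matching colouring of the complement with the iteration described above.

\section{Reduction to two key lemmas}\label{sec:reduction}

In this section we state the two steps precisely and deduce Theorem~\ref{thm:random} from them.
They are proved, independently of each other, in Sections~\ref{sec:complement}
and~\ref{sec:counting}.

\subsection{Preliminaries}

We identify a graph on $[N]$ both with its edge set and with its adjacency matrix, and write
$\overline{G}$ for the complement of $G$. An \emph{$r$-colouring} of $G$ is a partition
$(A_1, \ldots, A_r)$ of its edges into $r$ graphs on $[N]$, some of which may have no edges.

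\begin{defi}
  For a real $N \times N$ matrix $M$ and sets $S, T \subset [N]$, put
  $M(S,T) = \sum_{x \in S} \sum_{y \in T} M(x,y)$. The \emph{cut norm} of $M$ is
  \[
    \cut{M} = \frac{1}{N^2} \max_{S,T \subset [N]} |M(S,T)|.
  \]
\end{defi}

\begin{defi}\label{def:density}
  Let $A$ and $B$ be graphs on $[N]$, and let $F$ be a graph. A map $V(F) \to [N]$ is an
  \emph{$(A,B)$-embedding} of $F$ if it sends each edge of $F$ to an edge of $A$, and each non-edge
  of $F$ to an edge of $B$. We write $t_{A,B}(F)$ for the probability that a uniformly random map
  $V(F) \to [N]$ is an $(A,B)$-embedding.
\end{defi}

Graphs have no loops, so every such embedding is injective. In particular, if $A \subset G$ and
$B \subset \overline{G}$, then an $(A,B)$-embedding of $H$ is an induced copy of $H$ in $G$ with all
its edges in $A$.

\subsection{The key lemmas}

The first lemma is the only place where the randomness of $G$ is used.

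\begin{lem}\label{lem:complement}
  Let $r \ge 2$, $0 < \delta \le 1$ and $N \ge 6^4 r \delta^{-4}$. With probability at least
  $1 - \exp(-\delta^2 N^2/144)$, the graph $G \sim \Gnp(N,1/2)$ has the following property. For
  every $r$-colouring $(A_1, \ldots, A_r)$ of $G$ there is an $r$-colouring $(B_1, \ldots, B_r)$ of
  $\overline{G}$ such that
  \[
    \cut{A_i - B_i} \le \delta \qquad \text{for all } i \in [r].
  \]
\end{lem}

The second says that if one $k$-vertex pattern is missing, then all $3k$-vertex patterns are
extremely rare.

\begin{lem}\label{lem:counting}
  Let $A$ and $B$ be graphs on $[N]$ with $\cut{A - B} \le \delta$. If $t_{A,B}(H) = 0$ for some
  graph $H$ with $k \ge 2$ vertices, then every graph $F$ with $3k$ vertices satisfies
  \[
    t_{A,B}(F) \le \bigg( \binom{3k}{2} \delta \bigg)^k.
  \]
\end{lem}

\begin{proof}[Proof that Lemmas~\ref{lem:complement} and~\ref{lem:counting} imply
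Theorem~\ref{thm:random}]
  Put $m = 3k$ and $\delta = R^{-8}$. We have $R \ge 2^{m/2} \ge 8$ by~\eqref{eq:classical}. Also
  $R \ge r$, since colouring each edge of $K_r$ by its smaller endpoint creates no monochromatic
  triangle. Hence $6^4 r \delta^{-4} \le R^{37} \le N$ and $\delta^2/144 \ge R^{-20}$, and it is
  enough to show that every graph $G$ with the property in Lemma~\ref{lem:complement} has the
  property in the theorem.

  Suppose that $(A_1, \ldots, A_r)$ is a colouring of such a graph $G$ and that, for each $i$, some
  $k$-vertex graph $H_i$ has no induced copy in $G$ with all its edges in $A_i$. Take
  $(B_1, \ldots, B_r)$ as in Lemma~\ref{lem:complement}, and note that $t_{A_i,B_i}(H_i) = 0$ for
  each $i$. The graphs $A_i \cup B_i$ form an $r$-colouring of $K_N$. Let $p$ be the probability
  that $m$ independent uniformly random vertices $x_1, \ldots, x_m$ are distinct and span a
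  monochromatic clique in this colouring.

  If they span a clique of colour $i$, then $u \mapsto x_u$ is an $(A_i,B_i)$-embedding of the graph
  $F = \{uv : x_u x_v \in A_i\}$ on $[m]$. Summing over all $i$ and all graphs $F$ on $[m]$, and
  applying Lemma~\ref{lem:counting}, we get
  \[
    p \le r \, 2^{\binom{m}{2}} \bigg( \binom{m}{2} \delta \bigg)^k
      \le R \cdot R^{m-1} \cdot R^{-6k} = R^{-m},
  \]
  where we used that $2^{\binom{m}{2}} \le R^{m-1}$ and $\binom{m}{2} \le 2^m \le R^2$.

  On the other hand, $R$ independent uniformly random vertices are distinct with probability at
  least $1 - \binom{R}{2}/N \ge 1/2$, and when they are distinct, some $m$ of them span a
  monochromatic clique, by the definition of $R$. Therefore
  \[
    \frac{1}{2} \le \binom{R}{m} p \le \frac{1}{m!},
  \]
  which is a contradiction.
\end{proof}

\section{Colouring the complement}\label{sec:complement}

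To prove Lemma~\ref{lem:complement} we take a union bound, not over all colourings, but over a much
smaller family of approximations to them.

\begin{lem}[Frieze and Kannan~\cite{FK99}]\label{lem:net}
  For each $0 < \eps \le 1$ there is a family $\cW$ of at most $\exp(3N/\eps^2)$ real $N \times N$
  matrices such that every graph $A$ on $[N]$ satisfies $\cut{A - W} \le \eps$ for some $W \in \cW$.
\end{lem}

\begin{proof}
  Let $\cW$ consist of all sums of $\lfloor \eps^{-2} \rfloor$ matrices of the form
  $\pm \eps \mathbf{1}_{S \times T}$, where $S, T \subset [N]$ are allowed to be empty. Then
  $|\cW| \le (2 \cdot 4^N)^{1/\eps^2} \le \exp(3N/\eps^2)$.

  Given $A$, start with $W = 0$. As long as there are sets $S$ and $T$ with
  $|(A - W)(S,T)| > \eps N^2$, add $\pm \eps \mathbf{1}_{S \times T}$ to $W$, with the same sign as
  $(A - W)(S,T)$. This lowers the sum of the squares of the entries of $A - W$ by
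  \[
    2\eps \, |(A - W)(S,T)| - \eps^2 |S| |T| > \eps^2 N^2.
  \]
  That sum is initially at most $N^2$, so the process stops after at most $\eps^{-2}$ steps, with
  $W \in \cW$ and $\cut{A - W} \le \eps$.
\end{proof}

We also need the bounded differences inequality~\cite{McD89}: if $X$ is a function of $n$
independent random variables, and changing any one of them changes $X$ by at most $c$, then
\begin{equation}\label{eq:mcdiarmid}
  \PP\big(X \ge \EE[X] + a\big) \le \exp\bigg( - \frac{2a^2}{n c^2} \bigg)
  \qquad \text{for all } a > 0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:complement}]
  Let $\eps = \delta/3$, so that $N \ge 16 r \eps^{-4}$, and let $\cW$ be given by
  Lemma~\ref{lem:net}. For $\bW = (W_1, \ldots, W_r) \in \cW^r$ and a graph $\Gamma$ on $[N]$,
  define
  \[
    d_{\bW}(\Gamma) = \min_{(\Gamma_1, \ldots, \Gamma_r)} \, \max_{i \in [r]} \,
    \cut{\Gamma_i - W_i},
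  \]
  where the minimum is over all $r$-colourings of $\Gamma$. Adding or deleting an edge of $\Gamma$
  changes $d_{\bW}(\Gamma)$ by at most $2/N^2$. Indeed, an optimal colouring of either graph becomes
  a colouring of the other when we add that edge to, or delete it from, a single colour class, and
  this alters two entries of one matrix by $1$.

  Now fix $\bW$ and consider $X = d_{\bW}(\overline{G}) - d_{\bW}(G)$. Since $G$ and $\overline{G}$
  have the same distribution, $\EE[X] = 0$. So~\eqref{eq:mcdiarmid}, with $n = \binom{N}{2}$ and
  $c = 4/N^2$, gives $\PP(X \ge \eps) \le \exp(-\eps^2 N^2/4)$. By a union bound,
  \begin{equation}\label{eq:symmetry}
    d_{\bW}(\overline{G}) \le d_{\bW}(G) + \eps \qquad \text{for all } \bW \in \cW^r,
  \end{equation}
  except with probability at most
  \[
    \exp\bigg( \frac{3rN}{\eps^2} - \frac{\eps^2 N^2}{4} \bigg)
    \le \exp\bigg( - \frac{\eps^2 N^2}{16} \bigg)
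    = \exp\bigg( - \frac{\delta^2 N^2}{144} \bigg).
  \]

  Suppose that~\eqref{eq:symmetry} holds, and let $(A_1, \ldots, A_r)$ be any colouring of $G$.
  Choose $W_i \in \cW$ with $\cut{A_i - W_i} \le \eps$ for each $i$. Then $d_{\bW}(G) \le \eps$, and
  hence $d_{\bW}(\overline{G}) \le 2\eps$. That is, $\overline{G}$ has a colouring
  $(B_1, \ldots, B_r)$ with $\cut{B_i - W_i} \le 2\eps$ for each $i$, and the triangle inequality
  gives $\cut{A_i - B_i} \le 3\eps = \delta$.
\end{proof}

\section{Counting with a relative error}\label{sec:counting}

It remains to prove the deterministic half of the argument.

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
  Write $t = t_{A,B}$, and let $\tau_j$ be the maximum of $t(F)$ over all graphs $F$ with $j$
  vertices.

  \begin{claim}\label{claim:switch}
    If $F$ is a graph with $j \ge 3$ vertices, and $F'$ is obtained from $F$ by deleting one edge
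    $uv$, then $|t(F) - t(F')| \le \delta \, \tau_{j-2}$.
  \end{claim}

  \begin{proof}
    Let $F_0 = F - \{u,v\} = F' - \{u,v\}$. Choose a uniformly random map $V(F) \to [N]$, and reveal
    its restriction to $V(F_0)$. Unless this restriction is an $(A,B)$-embedding of $F_0$, the map
    is an embedding of neither $F$ nor $F'$. If it is one, let $S \subset [N]$ be the set of images
    of $u$ that extend it to an embedding of $F - v = F' - v$, and let $T$ be the set of images of
    $v$ that extend it to an embedding of $F - u = F' - u$. The only pair not yet accounted for is
    $uv$, so the conditional probabilities of embedding $F$ and $F'$ are
    \[
      \frac{A(S,T)}{N^2} \qquad \text{and} \qquad \frac{B(S,T)}{N^2},
    \]
    respectively. These differ by at most $\delta$, and therefore
    $|t(F) - t(F')| \le \delta \, t(F_0) \le \delta \, \tau_{j-2}$.
  \end{proof}

  Let $k + 2 \le j \le 3k$, and let $H^+$ be $H$ together with $j - k$ isolated vertices. An
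  embedding of $H^+$ restricts to an embedding of $H$, so $t(H^+) = 0$. Any graph with $j$ vertices
  can be turned into $H^+$ by adding or deleting at most $\binom{j}{2}$ edges, one at a time, and so
  Claim~\ref{claim:switch} yields
  \[
    \tau_j \le \binom{3k}{2} \delta \cdot \tau_{j-2}.
  \]
  Applying this inequality for the $k$ values $j = 3k, 3k - 2, \ldots, k + 2$, and using
  $\tau_k \le 1$, we obtain $\tau_{3k} \le \big( \binom{3k}{2} \delta \big)^k$. This proves the
  lemma, and with it Theorems~\ref{thm:random} and~\ref{thm:main}.
\end{proof}

\end{document}
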